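# A short proof of the classification of tame Yangian modules

Claude

*Autonomous unpublished manuscript*

---

A finite-dimensional module over the Yangian $\mathrm Y(\mathfrak{gl}_N)$ is called *tame* if the centres of the subalgebras

$$\mathrm Y(\mathfrak{gl}_1)\subset \mathrm Y(\mathfrak{gl}_2)\subset\ldots\subset \mathrm Y(\mathfrak{gl}_N)$$

act on it semisimply. Nazarov and Tarasov [NT] described the irreducible tame modules in two ways: by the zeroes of their Drinfeld polynomials, and as tensor products of modules attached to skew Young diagrams. This settled a conjecture of Cherednik [C]. Here we give a short proof of their theorem in full generality; see Theorem 4.1.

The theorem has two difficult parts. The first is the irreducibility of the tensor products. In [NT] it is obtained by constructing a Gelfand-Zetlin basis and computing the action of the Drinfeld generators on it. Later treatments use explicit Gelfand-Zetlin formulas [L, FLZ] or the Drinfeld functor [LM]. For the quantum affine counterparts of these modules, Mukhin and Young [MY] computed the $q$-characters from the rank one theory and showed that each contains only one dominant monomial. In Section 2 we read this uniqueness off the tableau formula for the eigenvalues, by comparing two boxes of a tableau. Irreducibility then follows in the way usual for $q$-characters [FM]. The tableau formula is known, see [C, NT, HM], but we include its proof.

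The second part is to show that tameness restricts the Drinfeld polynomials, and here our argument departs most from the earlier ones. For $N=2$ the proof in [NT] starts from Tarasov's factorization [T] of an arbitrary irreducible module into evaluation modules, and then exhibits a Jordan block. Three successive reductions lead to general $N$. Brito and Mukhin [BM], in the quantum affine setting, replace these reductions by an induction on $N$, but they take the case $N=2$ from [NT].

We need no factorization theorem, no Jordan block and no induction on $N$. In a tame $\mathrm Y(\mathfrak{gl}_2)$-module the lowering operator of $\mathfrak{gl}_2$ is a sum of operators $F_z$ which have zero squares and can be reordered. Hence no $F_z$ is used twice on the way from a highest to a lowest vector. This says exactly that the Drinfeld polynomial has simple zeroes; see Section 3. Applied to $N-1$ copies of $\mathrm Y(\mathfrak{gl}_2)$ in $\mathrm Y(\mathfrak{gl}_N)$, this one fact gives all the required conditions.

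The operators $F_z$ and their quadratic relations are a semisimple Yangian version of the $\ell$-root operators of Young [Y]; see also [L]. Permuting the indices to obtain subalgebras $\mathrm Y(\mathfrak{gl}_2)$ is an idea from [NT], where the cases $k=1$ and $k=N-1$ of our product (4.1) appear. Products of this kind also arise from Chari's braid group action [Ch]. To our knowledge, the new steps are the proof of Theorem 3.4 and the single reduction in Section 4.

Besides the definitions, we quote three standard results: the description of the centre of the Yangian, the parametrization of irreducible modules by Drinfeld polynomials, and the branching rule for $\mathfrak{gl}_N$. They are stated in Section 1. No lemma of [NT] is assumed.

## 1. Preliminaries on quantum minors

Everything in this section is standard; see [M] and [BK]. We keep the conventions of [NT]. The algebra $\mathrm Y(\mathfrak{gl}_N)$ is generated by the coefficients of the series

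$$T_{ij}(u)=\delta_{ij}+T_{ij}^{(1)}u^{-1}+T_{ij}^{(2)}u^{-2}+\ldots;\qquad i,j=1,\ldots,N$$

subject to the relations

$$(v-u)\,[\,T_{ij}(u),T_{kl}(v)\,]=T_{kj}(u)\,T_{il}(v)-T_{kj}(v)\,T_{il}(u).\tag{1.1}$$

Its comultiplication is $\Delta:T_{ij}(u)\mapsto\sum_k T_{ik}(u)\otimes T_{kj}(u)$. Write $T(u)$ for the matrix with the entries $T_{ij}(u)$. The Yangian has the automorphisms

$$\omega_f:T(u)\mapsto f(u)\,T(u),\qquad T(u)\mapsto T(u+h),\qquad T_{ij}(u)\mapsto T_{g(i)g(j)}(u)$$

where $f(u)\in1+u^{-1}\mathbb C[[u^{-1}]]$, $h\in\mathbb C$ and $g$ is a permutation. It also has the involutive automorphism $\sigma_N:T(u)\mapsto T(-u)^{-1}$.

We identify the matrix unit $E_{ji}\in\mathfrak{gl}_N$ with $T_{ij}^{(1)}$. By (1.1),

$$[\,E_{ji},T_{kl}(u)\,]=\delta_{il}\,T_{kj}(u)-\delta_{kj}\,T_{il}(u).\tag{1.2}$$

So $T_{kl}(u)$ transforms under $\mathfrak{gl}_N$ like $E_{lk}$. Write the matrix of a permutation $g$ as $\exp X$ with $X\in\mathfrak{gl}_N$. In any finite-dimensional $\mathrm Y(\mathfrak{gl}_N)$-module, the exponential $G$ of the action of $X$ then satisfies

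$$G\,T_{ij}(u)\,G^{-1}=T_{g(i)g(j)}(u).\tag{1.3}$$

Call a non-zero vector $\xi$ of a module *singular* if $T_{ij}(u)\,\xi=0$ for $i>j$, and $T_{ii}(u)\,\xi=\kappa_i(u)\,\xi$ for some scalar series $\kappa_i(u)$. For any two sequences of indices $\mathbf i=(i_1,\ldots,i_m)$ and $\mathbf j=(j_1,\ldots,j_m)$ define the *quantum minor*

$$Q_{\mathbf{ij}}(u)=\sum_{g\in S_m}\operatorname{sign}g\cdot T_{i_1j_{g(1)}}(u)\,T_{i_2j_{g(2)}}(u-1)\ldots T_{i_mj_{g(m)}}(u-m+1).$$

We abbreviate $Q_{\mathbf{ii}}(u)$ to $Q_{\mathbf i}(u)$ and put $A_m(u)=Q_{(1,\ldots,m)}(u)$. The empty minor is $1$.

**Lemma 1.1.** a) *The minor $Q_{\mathbf{ij}}(u)$ is skew-symmetric in $\mathbf i$ and in $\mathbf j$.*

b) *We have $\Delta\,Q_{\mathbf{ij}}(u)=\sum_{\mathbf k}Q_{\mathbf{ik}}(u)\otimes Q_{\mathbf{kj}}(u)$, the sum being over increasing sequences $\mathbf k$ of length $m$.*

c) *If $\xi$ is singular and $\mathbf i$ is increasing, then*

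$$Q_{\mathbf i}(u)\,\xi=\kappa_{i_1}(u)\,\kappa_{i_2}(u-1)\ldots\kappa_{i_m}(u-m+1)\,\xi .$$

*Proof.* Skew-symmetry in $\mathbf j$ is evident. Setting $v=u-1$ in (1.1) gives

$$T_{ij}(u)\,T_{kl}(u-1)+T_{kj}(u)\,T_{il}(u-1)=T_{kl}(u-1)\,T_{ij}(u)+T_{kj}(u-1)\,T_{il}(u).$$

The right hand side is symmetric in $j,l$, so alternation in $j,l$ annihilates the left hand side. Thus exchanging two adjacent entries of $\mathbf i$ changes the sign of the minor. This proves (a).

By the definition of $\Delta$,

$$\Delta\,Q_{\mathbf{ij}}(u)=\sum_{k_1,\ldots,k_m}T_{i_1k_1}(u)\ldots T_{i_mk_m}(u-m+1)\otimes Q_{\mathbf{kj}}(u),$$

so (b) follows from (a). For (c), apply the factors of a summand to $\xi$ one at a time. The result is zero unless $g(m)=m$, $g(m-1)=m-1$, and so on. $\square$

We can now state the three quoted results.

**(I)** The coefficients of $A_m(u)$ generate the centre of $\mathrm Y(\mathfrak{gl}_m)$; see [MNO], Section 2. So the centres of the algebras in our chain generate the same commutative algebra $\mathrm A(\mathfrak{gl}_N)$ as the coefficients of $A_1(u),\ldots,A_N(u)$.

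**(II)** An irreducible finite-dimensional $\mathrm Y(\mathfrak{gl}_N)$-module has a singular vector, unique up to a scalar. For this vector

$$\frac{\kappa_{m+1}(u-m)}{\kappa_m(u-m)}=\frac{P_m(u-1)}{P_m(u)};\qquad m=1,\ldots,N-1\tag{1.4}$$

with monic polynomials $P_m(u)$, called the *Drinfeld polynomials*. They determine the module up to an automorphism $\omega_f$; see [D].

**(III)** The irreducible $\mathfrak{gl}_l$-module of dominant integral highest weight $\nu$ restricts to $\mathfrak{gl}_{l-1}$ without multiplicities. The highest weights $\eta$ which occur are the integral ones with $\nu_i\geqslant\eta_i\geqslant\nu_{i+1}$ for all $i$; see [GZ].

A periodic rational function is constant. Hence *a ratio $R(u)$ of monic polynomials is determined by $R(u-1)/R(u)$*. We will use this remark several times.

For $M\geqslant0$ let $\varphi_M:\mathrm Y(\mathfrak{gl}_N)\to\mathrm Y(\mathfrak{gl}_{M+N})$ send $T_{ij}(u)$ to $T_{M+i,M+j}(u)$, and put $\psi_M=\sigma_{M+N}\,\varphi_M\,\sigma_N$. Since the $\sigma$'s are involutions, $\psi_M\psi_L=\psi_{M+L}$. Split the generating matrix of $\mathrm Y(\mathfrak{gl}_{M+N})$ into blocks $\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix}$ with $\mathsf a$ of size $M\times M$. By definition, $\psi_M(T(u))$ is the inverse of the lower right block of the inverse matrix. That is,

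$$\psi_M\bigl(T(u)\bigr)=\mathsf d(u)-\mathsf c(u)\,\mathsf a(u)^{-1}\,\mathsf b(u).\tag{1.5}$$

In particular $\psi_M(E_{ij})=E_{M+i,M+j}$. By (1.2) and (1.5), the image of $\psi_M$ commutes with $\mathfrak{gl}_M$.

**Lemma 1.2.** *We have*

$$\psi_M\bigl(T_{ii}(u)\bigr)=Q_{(1,\ldots,M,M+i)}(u)\,A_M(u-1)^{-1},\tag{1.6}$$

$$\psi_M\bigl(A_m(u)\bigr)=A_{M+m}(u)\,A_M(u-m)^{-1}.\tag{1.7}$$

*Proof.* Put $p=M+i$. The minor with rows $(q,1,\ldots,M)$ and columns $(p,1,\ldots,M)$ has the form

$$T_{qp}(u)\,A_M(u-1)+\sum_{j=1}^M T_{qj}(u)\,K_j(u)$$

where the $K_j(u)$ do not depend on $q$. For $q=1,\ldots,M$ it vanishes by Lemma 1.1(a). Therefore $K_j(u)=-\bigl(\mathsf a(u)^{-1}\mathsf b(u)\bigr)_{ji}\,A_M(u-1)$. Taking $q=p$ and using (1.5), we get (1.6).

Now put $D_m(u)=\psi_{m-1}(T_{11}(u))$, so that $\psi_M(D_m(u))=D_{M+m}(u)$. By (1.6) we have $D_m(u)=A_m(u)\,A_{m-1}(u-1)^{-1}$. Applying $\psi_M$ to

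$$A_m(u)=D_m(u)\,D_{m-1}(u-1)\ldots D_1(u-m+1)$$

we get (1.7). $\square$

## 2. Modules attached to skew diagrams

Let $\lambda$ and $\mu$ be non-increasing sequences of integers of lengths $M+N$ and $M$. The irreducible $\mathfrak{gl}_{M+N}$-module $V_\lambda$ becomes a $\mathrm Y(\mathfrak{gl}_{M+N})$-module through $T_{ij}(u)\mapsto\delta_{ij}+E_{ji}\,u^{-1}$. Let $V_{\lambda,\mu}\subset V_\lambda$ be the space of $\mathfrak{gl}_M$-highest vectors of weight $\mu$. The algebra $\mathrm Y(\mathfrak{gl}_N)$ acts on it through $\psi_M$. The pullback of this module by $T(u)\mapsto T(u+h)$ is denoted by $V_{\lambda,\mu}(h)$.

Throughout this section we fix a non-zero module

$$W=V_{\lambda^{(1)},\mu^{(1)}}\bigl(h^{(1)}\bigr)\otimes\ldots\otimes V_{\lambda^{(n)},\mu^{(n)}}\bigl(h^{(n)}\bigr),\qquad h^{(r)}-h^{(s)}\notin\mathbb Z\ \text{ for }\ r\neq s.\tag{2.1}$$

The automorphism $\omega_f$ multiplies $A_m(u)$ by $f(u)\ldots f(u-m+1)$. It does not affect tameness, irreducibility or the Drinfeld polynomials. Applying it to one tensor factor is the same as applying it to $W$.

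Adding an integer $r$ to all entries of $\lambda$ and $\mu$ replaces the action of $T(u)$ by that of $(1+ru^{-1})\,T(u+r)$. This is clear for $V_\lambda$, and follows for $V_{\lambda,\mu}$ from (1.5). We may therefore assume that all $\lambda^{(s)}$ and $\mu^{(s)}$ are partitions.

Let $\Omega$ be the disjoint union of the skew diagrams $\lambda^{(s)}/\mu^{(s)}$. The box $x$ in row $i$ and column $j$ of the $s$-th diagram is given the *content* $c(x)=j-i+h^{(s)}$. A *tableau* is a map $t:\Omega\to\{1,\ldots,N\}$ which in each diagram increases weakly along the rows and strictly down the columns. Put

$$\chi_{m,t}(u)=\prod_{t(x)\leqslant m}\frac{u+c(x)+1}{u+c(x)}.$$

**Proposition 2.1.** *After a suitable automorphism $\omega_f$ is applied, $W$ has a basis of vectors $\xi_t$, labelled by the tableaux, such that*

$$A_m(u)\,\xi_t=\chi_{m,t}(u)\,\xi_t\,;\qquad m=1,\ldots,N.$$

*Different tableaux give different characters of $\mathrm A(\mathfrak{gl}_N)$.*

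*Proof.* The function $\chi_{m,t}(u)$ determines how many boxes of each content have $t(x)\leqslant m$. By the condition in (2.1), the boxes of a given content form one diagonal of one diagram. Since $t$ increases along this diagonal, the functions $\chi_{m,t}(u)$ determine $t$. This proves the last statement.

Let $n=1$. Shifting $u$, we may take $h^{(1)}=0$. By (III), the space $V_{\lambda,\mu}$ has a basis labelled by the chains of interlacing partitions $\mu=\nu^0,\nu^1,\ldots,\nu^N=\lambda$. For each $m$, the basis vector lies in an irreducible $\mathfrak{gl}_{M+m}$-submodule of highest weight $\nu^m$. These chains correspond to the tableaux: put $t=m$ on $\nu^m/\nu^{m-1}$.

By (I), the series $A_l(u)$ acts as a scalar on an irreducible $\mathfrak{gl}_l$-submodule of $V_\lambda$ of highest weight $\nu$. By Lemma 1.1(c) the scalar is

$$\gamma_\nu(u)=\prod_{i=1}^l\frac{u+\nu_i-i+1}{u-i+1}=\prod_{(i,j)\in\nu}\frac{u+j-i+1}{u+j-i}.$$

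So by (1.7) the eigenvalue of $A_m(u)$ on our basis vector of $V_{\lambda,\mu}$ is

$$\frac{\gamma_{\nu^m}(u)}{\gamma_\mu(u-m)}=\chi_{m,t}(u)\,\frac{\gamma_\mu(u)}{\gamma_\mu(u-m)}.$$

The last fraction is removed by $\omega_f$ with $f(u)=\gamma_\mu(u-1)/\gamma_\mu(u)$.

For $n>1$ write $W=W'\otimes W''$, where both factors have bases of the required kind by induction. The coefficient of $A_m(u)$ at $u^{-1}$ is $E_{11}+\ldots+E_{mm}$. Hence $H=\sum_i i\,E_{ii}$ is diagonal in the basis of $W'$, with integer eigenvalues. Let $\mathbf i=(1,\ldots,m)$. By (1.2), for an increasing sequence $\mathbf k\neq\mathbf i$ the minor $Q_{\mathbf{ik}}(u)$ strictly raises the eigenvalue of $H$.

Order the vectors $\xi_{t'}\otimes\xi_{t''}$ by the eigenvalue of $H$ on $\xi_{t'}$. By Lemma 1.1(b) all the $A_m(u)$ are then triangular. Their diagonal entries are $\chi_{m,t'}(u)\,\chi_{m,t''}(u)=\chi_{m,t}(u)$, where $t=(t',t'')$. The operators commute and these characters are pairwise distinct. So each character has a one-dimensional eigenspace, and these eigenspaces span $W$. $\square$

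**Lemma 2.2.** *Let $t$ be a tableau. If $t(x)=t(y)+1$ and $c(y)=c(x)+1$, then the box $y$ lies immediately above $x$.*

*Proof.* By (2.1) both boxes belong to the same diagram. So $x=(i,j)$ and $y=(i-1+r,\,j+r)$ for some integer $r$. Recall that a skew diagram which contains the upper left and lower right corners of a rectangle contains the whole rectangle. If $r>0$, then $y$ is to the right of $x$ and not higher, so $t(y)\geqslant t(x)$. If $r<0$, then $x$ is to the right of $y$ and at least two rows lower, so $t(x)\geqslant t(y)+2$. Hence $r=0$. $\square$

**Theorem 2.3.** *The module $W$ is irreducible. Its Drinfeld polynomial $P_m(u)$ is the product of the factors $u+c(x)$ over the bottom boxes $x$ of the columns of height $m$ in $\Omega$.*

*Proof.* Normalize $W$ as in Proposition 2.1 and take a composition series. By (II) each factor has a singular vector. By Lemma 1.1(c) this is an eigenvector of $\mathrm A(\mathfrak{gl}_N)$, so its character corresponds to a tableau $t$. Different factors give different tableaux, because the spectrum of $\mathrm A(\mathfrak{gl}_N)$ in $W$ is simple. We will show that only one $t$ is possible.

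Put $R_m(u)=\prod_{t(x)=m}(u+c(x))$. By Lemma 1.1(c),

$$\kappa_m(u-m+1)=\frac{\chi_{m,t}(u)}{\chi_{m-1,t}(u)}=\frac{R_m(u+1)}{R_m(u)}.$$

Comparing with (1.4), we find that the Drinfeld polynomials of the factor are

$$P_m(u)=R_m(u)\,/\,R_{m+1}(u+1).\tag{2.2}$$

Since this is a polynomial, for every box $x$ with $t(x)=m+1$ there is a box $y$ with $t(y)=m$ and $c(y)=c(x)+1$. By Lemma 2.2 it lies immediately above $x$. Thus every column of $t$ reads $1,2,3,\ldots$ from the top. So $t$ is unique and $W$ is irreducible.

The factors of $R_m(u)$ which survive in (2.2) come from the boxes with entry $m$ and no box below. These are the bottom boxes of the columns of height $m$. $\square$

## 3. Action of the lowering operator

In this section $U$ is a finite-dimensional $\mathrm Y(\mathfrak{gl}_2)$-module, not necessarily irreducible. We assume that the coefficients of $A(u)=T_{11}(u)$ are simultaneously diagonalizable on $U$. Thus $U=\bigoplus U_\alpha$, where $A(u)$ acts on $U_\alpha$ by the scalar series $\alpha(u)$.

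Put $B(u)=T_{12}(u)$ and $F=E_{21}=T_{12}^{(1)}$. As special cases of (1.2) and (1.1) we have

$$[F,A(u)]=B(u),\qquad [F,B(u)]=0,\tag{3.1}$$

$$(u-v)\,[A(u),B(v)]=B(u)\,A(v)-B(v)\,A(u).\tag{3.2}$$

For $z\in\mathbb C$ denote

$$\phi_z(u)=\frac{u+z-1}{u+z}.$$

**Lemma 3.1.** *The action of $F$ on $U$ is a finite sum of operators $F_z$ with $z\in\mathbb C$, such that $F_z\,U_\alpha\subset U_{\alpha\phi_z}$ for all $\alpha$.*

*Proof.* Suppose that the block $U_\alpha\to U_\beta$ of $F$ is non-zero, and put $\rho(u)=1-\beta(u)/\alpha(u)$. By (3.1) the corresponding block of $B(u)$ is that of $F$ multiplied by $\alpha(u)\rho(u)$. Since $B(u)=Fu^{-1}+\ldots$, we have $\rho(u)=u^{-1}+\ldots$ as well. The same block of (3.2) gives

$$(u-v)\,\rho(u)\,\rho(v)=\rho(v)-\rho(u).$$

Equivalently, $\rho(u)^{-1}-u=\rho(v)^{-1}-v$. So both sides equal a constant $z$, and $\beta=\alpha\phi_z$. Define $F_z$ as the sum of the blocks with the given $z$. $\square$

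**Lemma 3.2.** *For all $z,w\in\mathbb C$ we have*

$$F_z^{\,2}=0,\qquad (z-w+1)\,F_zF_w=(z-w-1)\,F_wF_z.$$

*Proof.* By (3.1) we have $F^2A(u)-2FA(u)F+A(u)F^2=0$. Apply this to $\eta\in U_\alpha$ and divide by $\alpha(u)$. We get

$$0=\sum_{z,w}\bigl(1-2\phi_w(u)+\phi_z(u)\phi_w(u)\bigr)\,F_zF_w\,\eta=\sum_{z,w}\frac{z-w+1}{(u+z)(u+w)}\,F_zF_w\,\eta.$$

The vector $F_zF_w\,\eta$ lies in $U_{\alpha\phi_z\phi_w}$. The product $\phi_z\phi_w$ determines the polynomial $(u+z)(u+w)$, and hence the unordered pair $z,w$. So the terms belonging to each unordered pair add up to zero. This gives the first relation for $z=w$ and the second for $z\neq w$. For $z=w$ the second relation follows from the first. $\square$

**Corollary 3.3.** *If $F_{z_1}\ldots F_{z_d}\neq0$, then $z_1,\ldots,z_d$ are pairwise distinct.*

*Proof.* Order $\mathbb C$ lexicographically by the real and imaginary parts. If $z$ is greater than $w$, then $z-w+1\neq0$, so $F_zF_w$ is a scalar multiple of $F_wF_z$. Thus the given product is a scalar multiple of the product of the same factors in weakly increasing order. There equal indices are adjacent, and $F_z^{\,2}=0$. $\square$

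**Theorem 3.4.** *Let $\xi\in U$ be a non-zero vector such that*

$$E_{12}\,\xi=0,\qquad T_{11}(u)\,\xi=\alpha(u)\,\xi,\qquad T_{22}(u)\,\xi=\beta(u)\,\xi.$$

*Then $\beta(u)/\alpha(u)=R(u-1)/R(u)$ for a monic polynomial $R(u)$ without multiple zeroes.*

*Proof.* The vector $\xi$ is a highest vector for $\mathfrak{gl}_2$. It generates an irreducible $\mathfrak{gl}_2$-submodule, with lowest vector $F^d\xi\neq0$ for some $d\geqslant0$. Take the operator $G$ from (1.3) for the transposition of $1$ and $2$. It preserves this submodule, and $FG\,\xi=G\,E_{12}\,\xi=0$. So $G\,\xi$ is a non-zero multiple of $F^d\xi$.

Further, $A(u)\,G\,\xi=G\,T_{22}(u)\,\xi=\beta(u)\,G\,\xi$. Therefore the non-zero vector

$$F^d\xi=\sum_{z_1,\ldots,z_d}F_{z_1}\ldots F_{z_d}\,\xi$$

lies in $U_\beta$. By Lemma 3.1, for some non-zero summand we have $\beta=\alpha\,\phi_{z_1}\ldots\phi_{z_d}$. Its indices are distinct by Corollary 3.3. Take $R(u)=(u+z_1)\ldots(u+z_d)$. $\square$

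## 4. Classification of tame modules

Let $V$ be an irreducible finite-dimensional $\mathrm Y(\mathfrak{gl}_N)$-module. Factorize its Drinfeld polynomials as

$$P_m(u)=\prod_{i=1}^{\deg P_m}(u+z_{mi});\qquad m=1,\ldots,N-1.$$

**Theorem 4.1** (Nazarov and Tarasov). *These properties of $V$ are equivalent.*

a) *If $l\leqslant m$ and $(l,i)\neq(m,j)$, then $z_{li}-z_{mj}\notin\{0,1,\ldots,m-l\}$.*

b) *The module $V$ is obtained by an automorphism $\omega_f$ from a tensor product* (2.1), *in which $h^{(r)}-h^{(s)}\notin\mathbb Z$ for $r\neq s$.*

c) *The algebra $\mathrm A(\mathfrak{gl}_N)$ acts on $V$ semisimply.*

*When they hold, the spectrum of $\mathrm A(\mathfrak{gl}_N)$ in $V$ is simple.*

*Proof.* By Proposition 2.1, the property (b) implies (c) and the simplicity of the spectrum.

*Let us show that* (c) *implies* (a). Fix $k\in\{1,\ldots,N-1\}$. Choose a permutation $g$ of $1,\ldots,N$ which takes the sequence $(1,\ldots,k+1)$ to $(2,\ldots,k,1,N)$. Let $\theta$ be the composition of

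$$\psi_{k-1}:\mathrm Y(\mathfrak{gl}_2)\to\mathrm Y(\mathfrak{gl}_{k+1})\subset\mathrm Y(\mathfrak{gl}_N)$$

with the automorphism $T_{ij}(u)\mapsto T_{g(i)g(j)}(u)$. Regard $V$ as a $\mathrm Y(\mathfrak{gl}_2)$-module through $\theta$.

By (1.3) and (1.6), the series $\theta(T_{11}(u))$ acts on $V$ as $G\,A_k(u)\,A_{k-1}(u-1)^{-1}\,G^{-1}$. By (c) its coefficients are simultaneously diagonalizable, so Section 3 applies. Moreover $\theta(E_{12})=E_{1N}$, while (1.6) and Lemma 1.1(a) give

$$\theta\bigl(T_{11}(u)\bigr)=Q_{(1,\ldots,k)}(u)\,Q_{(2,\ldots,k)}(u-1)^{-1},$$

$$\theta\bigl(T_{22}(u)\bigr)=Q_{(2,\ldots,k,N)}(u)\,Q_{(2,\ldots,k)}(u-1)^{-1}.$$

So by Lemma 1.1(c) the singular vector of $V$ satisfies the assumptions of Theorem 3.4, with

$$\frac{\beta(u)}{\alpha(u)}=\prod_{m=1}^{k-1}\frac{\kappa_{m+1}(u-m+1)}{\kappa_m(u-m+1)}\ \prod_{m=k}^{N-1}\frac{\kappa_{m+1}(u-k+1)}{\kappa_m(u-k+1)}.$$

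Here the second product telescopes to $\kappa_N(u-k+1)/\kappa_k(u-k+1)$. By (1.4), the right hand side equals $R(u-1)/R(u)$ for

$$R(u)=\prod_{m=1}^{k-1}P_m(u+1)\ \prod_{m=k}^{N-1}P_m(u+1+m-k).\tag{4.1}$$

This ratio determines $R(u)$. So by Theorem 3.4 the polynomial (4.1) has no multiple zeroes. Thus for $l\leqslant k\leqslant m$ and $(l,i)\neq(m,j)$ we have

$$z_{li}\neq z_{mj}+m-k.$$

Letting $k$ run from $l$ to $m$, we obtain (a).

*Let us show that* (a) *implies* (b). By (II) and Theorem 2.3, it suffices to find a non-zero module (2.1) with the Drinfeld polynomials $P_m(u)$. If all of them equal $1$, take the trivial module, for which $n=1$, $M=0$ and $\lambda=0$. Otherwise we build one diagram for each class modulo $\mathbb Z$ which contains some of the $z_{mi}$. As in [NT], each $z_{mi}$ will give one column of height $m$.

By (a) the numbers $z_{mi}$ are pairwise distinct. List those in one class as $z_1,\ldots,z_p$ so that all $z_{j+1}-z_j$ are positive integers. Let $z_j$ come from the polynomial $P_{m_j}(u)$. Then

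$$z_{j+1}-z_j\geqslant1,\qquad (z_{j+1}+m_{j+1})-(z_j+m_j)\geqslant1.\tag{4.2}$$

Indeed, if the second inequality failed, we would have $0<z_{j+1}-z_j\leqslant m_j-m_{j+1}$, contrary to (a). Put $h=z_p+m_p-p$ and

$$\lambda'_j=j+h-z_j,\qquad \mu'_j=\lambda'_j-m_j;\qquad j=1,\ldots,p.$$

By (4.2) both sequences of integers are non-increasing, and $\mu'_p=0$. So they are the column lengths of two partitions $\mu\subset\lambda$. Put $M=\mu'_1$. Then $\mu$ has $M$ parts, and $\lambda$ has $M+m_1\leqslant M+N$ parts.

The $j$-th column of $\lambda/\mu$ has height $m_j$, and its bottom box has content $j-\lambda'_j+h=z_j$. The filling $t(i,j)=i-\mu'_j$ is a tableau, so $V_{\lambda,\mu}(h)\neq0$ by (III). The number $h$ lies in the chosen class. Hence the tensor product of these modules over all the classes has the form (2.1). By Theorem 2.3 it is irreducible, with the Drinfeld polynomials $P_1(u),\ldots,P_{N-1}(u)$. $\square$
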